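\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}{\mathrm{pr}}

\title{Slopes of Twisted Moment $L$-Functions for Toric Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a finite field $\mathbb F_q$ whose characteristic $p$ is prime to $n+1$. The middle cohomology of the Calabi-Yau pencil
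$$X_\lambda:\quad x_1+\cdots+x_n+\frac1{x_1\cdots x_n}=\lambda$$
has an irreducible non-constant part $\F$ of rank $n$. Rojas-Le\'on and Wan \cite{RW} expressed the moment zeta functions of the pencil through the $L$-functions of
$$\mathcal G_{a,b}=\Sym^a\F\otimes\wedge^b\F,\qquad a\geq0,\quad 0\leq b\leq n,$$
and found their degrees and weights. Letting $a$ tend to a $p$-adic limit, they wrote Dwork's unit root zeta function as an alternating product of entire functions. They then asked for the slopes of all these functions, and for the nature of the cancellation in the product. We treat both questions, in every dimension, after twisting by a sufficiently ramified character. The ramification required does not depend on $a$.

From now on $\F$ is regarded as an overconvergent $F$-isocrystal. It has the same Frobenius polynomials as the $\ell$-adic sheaf of \cite{RW}, and is unipotent at the same points \cite{Abe}\cite{Ke3}. Its generic slopes are $0,1,\ldots,n-1$ \cite{Yu}. Write
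$$\mathbb P^1=U\sqcup Z\sqcup S.$$
Here $U$ parametrizes the smooth fibres with these slopes, $Z$ consists of the singular points with unipotent monodromy at which the limit slopes are still $0,\ldots,n-1$, and $S$ is the rest. The set $S$ is not empty, for otherwise the slope filtration would make $\F$ reducible. For even $n$ it is exactly the set where the slopes jump.

Let $\chi$ be a character of $\pi_1(\mathbb P^1-S)$ of $p$-power order. Call $\chi$ \emph{$e$-ramified} if its Swan conductor is at least $e$ at every point of $S$, and put
$$D_\chi=-2+\deg Z+\sum_{x\in S}(1+\Sw_x\chi)\deg x .$$
The slope of a reciprocal zero $\alpha$ is $\ord_q\alpha$. Slopes are listed in increasing order with multiplicity. Our first result locates every slope to within $1$.

\begin{thm}\label{slopes}
There are positive integers $e_0$ and $M$, depending only on $n$ and $q$, such that the following holds for every $e_0$-ramified $\chi$ and all $a,b$. Let $w_1\leq w_2\leq\cdots$ be the list of the sums
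$$i_1+\cdots+i_a+j_1+\cdots+j_b,$$
for $0\leq i_1\leq\cdots\leq i_a<n$ and $0\leq j_1<\cdots<j_b<n$, each repeated $D_\chi$ times. Then $L(U,\mathcal G_{a,b}\otimes\chi,T)$ is a polynomial of degree $D_\chi\binom{n+a-1}a\binom nb$, and its $l$-th slope $s_l$ satisfies
$$w_l\leq s_l\leq w_l+1 .$$
For an integer $j\leq a$, the number of slopes equal to $j$, and the number in $(j,j+1)$, depend on $a$ only modulo $M$.
\end{thm}

The last assertion is a periodicity of Gouv\^ea-Mazur type in which the modulus does not grow with the slope.

\begin{cor}\label{law}
Fix $b$ and an $e_0$-ramified $\chi$. As $a\to\infty$, the numbers $s_l/a$ become distributed as a sum of $n-1$ independent uniform random variables on $[0,1]$. Every zero of $L(U,\mathcal G_{a,b}\otimes\chi,T)$ has multiplicity at most $2D_\chi\binom nb(a+1)^{n-2}$.
\end{cor}

One may take for $\chi$ the Artin-Schreier character of a rational function with poles of large order prime to $p$ along $S$. For even $n$, which includes the quintic, the pencil itself supplies suitable characters. The graded pieces of its slope filtration define an abelian Igusa tower, and almost all characters of the $p$-part of this tower are $e_0$-ramified (Proposition \ref{igusa}). For $n=2$ these are nebentypus characters of large $p$-power conductor. Thus our results describe the analogue, for Calabi-Yau varieties, of classical weights near the boundary of weight space.

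Let $\kappa\in\Z/(p-1)\Z\times\Z_p$, and let $d$ run through positive integers tending to infinity and converging to $\kappa$. Put
$$\mathcal L_{\kappa,b}(\chi,T)=\lim_d L(U,\mathcal G_{d-b,b}\otimes\chi,T).$$
These are the twists of the entire functions of \cite{RW}. Their zeros obey a Weyl law.

\begin{thm}\label{weyl}
Let $\chi$ be $e_0$-ramified. For every $\kappa$ and $b$, the function $\mathcal L_{\kappa,b}(\chi,T)$ is entire, and for $h\geq1$ the number of its slopes that are at most $h$ is
$$D_\chi\binom nb\frac{h^{n-1}}{((n-1)!)^2}+O_n(D_\chi h^{n-2}).$$
\end{thm}

If $\alpha_x$ is the unit root at a closed point $x$, the twisted unit root $L$-function is
$$\zeta_\kappa(\chi,T)=\prod_{x\in U}\frac1{1-\chi(x)\alpha_x^\kappa T^{\deg x}}=\prod_{b=0}^n\mathcal L_{\kappa,b}(\chi,T)^{(-1)^{b-1}(b-1)}.$$
Normalize $|q|=q^{-1}$ and let $\|\cdot\|_j$ be the Gauss norm on the circle $|T|=q^j$. By Theorem \ref{weyl}, $\log\|\mathcal L_{\kappa,b}\|_j$ grows like $j^n$. The alternating product nevertheless behaves like a polynomial.

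\begin{thm}\label{cancel}
Let $0<\delta<1$. There is $e_1=e_1(n,q,\delta)$ such that for every $e_1$-ramified $\chi$ and every $\kappa$ there is a polynomial $Q$ of degree $D_\chi$, with slopes in $[0,1]$, satisfying
$$\|\zeta_\kappa(\chi,T)/Q(T)-1\|_j\leq\delta\qquad\text{for all }j\in\Z .$$
In particular, for $j\geq1$ the function $\zeta_\kappa(\chi,T)$ has exactly $D_\chi$ more zeros than poles in $|T|\leq q^j$. For $j\geq2$ it has as many zeros as poles in each residue class of the circle $|T|=q^j$.
\end{thm}

Lower bounds for Newton polygons of this kind go back to Wan's proof of Dwork's conjecture \cite{W}, and sharper ones are known for Kloosterman families \cite{H1}\cite{HS}\cite{WY}. Matching upper bounds are known mainly in ranks one and two. See \cite{DWX}\cite{KMU} for characters, \cite{H2} for Kloosterman sums in characteristic $2$, and \cite{BK}\cite{LWX}\cite{LTXZ} for modular forms. The closest result is the halo theorem of Liu, Wan and Xiao \cite{LWX}. There the classical eigenvalues are the first eigenvalues of a compact operator, so the functional equation forces the Newton polygon to touch its lower bound. In higher rank the classical eigenvalues are not an initial segment, and this argument is unavailable (compare \cite[Remark 2.7.2]{JN}). For definite unitary groups Ye \cite{Ye} found the order of growth of the Newton polygon.

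Our proof uses no automorphic forms, and applies to every generically ordinary family over a curve. Let $C/\mathbb F_q$ be a smooth projective geometrically connected curve of genus $g_C$. Let $S\neq\emptyset$ and $Z$ be disjoint finite sets of closed points, $X=C-S$ and $U=X-Z$. Let $\F$ be an overconvergent $F$-isocrystal of rank $n$ on $U$ satisfying the following hypothesis.

\medskip
\noindent(O) \emph{$\F$ has unipotent monodromy at the points of $Z$, and there are integers $\nu_1\leq\cdots\leq\nu_n$ which are its slopes at every closed point of $X$.}
\medskip

\noindent At a point of $Z$ one uses the fibre of the logarithmic extension. Nothing is assumed along $S$, and $Z$ may be empty. Define $e$-ramified characters and $D_\chi$ as before, with $2g_C-2$ in place of $-2$. For an algebraic representation $\tau$ of $GL_n$, let $m_\tau(w)$ be the number of its weights $\mu\in\Z^n$, counted with multiplicity, such that $\langle\mu,\nu\rangle=w$.

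\begin{thm}\label{main}
Assume {\rm(O)} and let $0<\delta<1$. There are positive integers $e_0$ and $M$ with the following property. For every $e_0$-ramified $\chi$ and every $\tau$, the function $L(U,\tau(\F)\otimes\chi,T)$ is a polynomial, and
\begin{equation}\label{approx}
\left\|\frac{L(U,\tau(\F)\otimes\chi,T)}{\prod_wQ_{\tau,w}(q^wT)}-1\right\|_j\leq\delta\qquad\text{for all }j\in\Z,
\end{equation}
where $Q_{\tau,w}$ is a polynomial with constant term $1$, degree $D_\chi m_\tau(w)$ and all slopes in $[0,1]$.

If the $\nu_i$ are distinct, the denominator can be taken to be $\prod_\mu Q_\mu(q^{\langle\mu,\nu\rangle}T)$, the product running over the weights of $\tau$ with multiplicity. Here $Q_\mu$ has degree $D_\chi$ and depends only on $\chi$ and on $\mu$ modulo $M$.
\end{thm}

This is an analogue for slopes of Deligne's stability of local constants under highly ramified twists \cite{De}, with one bound $e_0$ serving all $\tau$. For example, for an ordinary elliptic curve $E$ over $\mathbb F_q(C)$, the order of vanishing of $L(U,\Sym^aE\otimes\chi,T)$ at any point is at most $2D_\chi$ for all $a$.

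The obstacle to a direct proof is that the slope filtration does not overconverge. On a finite cover, however, $\F$ is close to a constant isocrystal on a thin neighbourhood of $X$, and this closeness passes to all $\tau(\F)$ without loss. We show that the cohomology of a highly ramified character can be computed on such a neighbourhood, and that its Frobenius and Verschiebung have all their powers bounded by a constant depending only on $q$. A perturbation argument then applies on the circles $|T|=q^j$.

The case $\chi=1$ is not settled here. Theorem \ref{slopes} is false for it as stated: when $n=2$, the Euler factors at the supersingular points give at least $a+1$ slopes equal to $a/2$. We also do not decide how many zeros of the functions $\mathcal L_{\kappa,b}$ cancel exactly.

Section 2 constructs the cover. Section 3 contains the estimates for $\chi$. Theorem \ref{main} is proved in Section 4 and applied to the pencil in Section 5.

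\section{The slope filtration via a finite cover}

In Sections 2--4 we are in the situation of Theorem \ref{main}. Let $W=W(\mathbb F_q)$. Let $K$ be the field of coefficients, a finite extension of $W[1/p]$ which we enlarge freely, with ring of integers $\OO$ and uniformizer $\varpi$.

Choose a weakly complete lift of $(X,Z)$ over $W$ and a lift $\sigma$ of the $q$-power Frobenius with $\sigma^*Z=qZ$. To do so, take a finite \'etale map $X\to\mathbb A^1$ sending $Z$ to $0$ and pull back $x\mapsto x^q$. Let $R$ be the coordinate ring tensored with $\OO$, on which $\sigma$ acts $\OO$-linearly. Let $\hat R$ be its $p$-adic completion and $\Omega$ the module of differentials with logarithmic poles along $Z$. By \cite[Theorem 6.4.5]{Ke2}, $\F$ is given by a finite projective $R[1/p]$-module with a connection $\nabla:\F\to\F\otimes\Omega$ and a horizontal $\sigma$-linear map $\varphi$ whose linearization is bijective.

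For any such module $\M$, let $\Psi$ be the operator on $\M$ and on $\M\otimes\Omega$ defined by $\Psi(f\varphi(m))=\Tr_\sigma(f)m$, where $f$ is a function or a form. It commutes with $\nabla$, and $\Psi\varphi=q$. The Dwork-Monsky trace formula \cite{Mo}\cite{W} gives
\begin{equation}\label{trace}
L(U,\M^\vee,T)=\frac{\det(1-T\Psi\,|\,\M\otimes\Omega)}{\det(1-T\Psi\,|\,\M)} .
\end{equation}
With regular differentials the right side would be the $L$-function on $X$. The residues remove the Euler factors at $Z$.

The next lemma is Katz's slope filtration \cite{Ka2}. We recall the argument, since logarithmic poles are allowed.

\begin{lem}\label{filt}
The module $\hat\F=\F\otimes\hat R$ has a filtration by direct summands, stable under $\varphi$ and $\nabla$, with graded pieces $(\M_w[1/p],q^w\varphi_w)$. Here $w$ runs over the distinct $\nu_i$, and $(\M_w,\varphi_w)$ is a unit root module over $\hat R$.
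\end{lem}

{\bf Proof.} After a twist the least slope is $0$, say with multiplicity $n_0$. At the generic point of $X$ there is then a $\varphi$-stable lattice. Its intersection $\M$ with $\hat\F$ is reflexive, hence projective, over the regular two-dimensional ring $\hat R$. Modulo $\varpi$, all large powers of $\varphi$ have rank $n_0$ at every point, so their images span a subbundle. By successive approximation this lifts to a unit root direct summand $\M_0$, and $\varphi$ is topologically nilpotent on the quotient. For each $N$ the module $\M_0$ is spanned by $\varphi^N(\M_0)$, and $\nabla\varphi^N\to0$ because $\sigma^*$ is divisible by $p$ on $\Omega$. Hence $\nabla\M_0\subset\M_0\otimes\Omega$. Now repeat with the quotient. \hfill$\Box$

\medskip

By \cite[Proposition 4.1.1]{Ka1}, $\M_w$ corresponds to a representation $\rho_w$ of $\pi_1(X)$. For a connected finite \'etale Galois cover $Y\to X$ with group $\Gamma$, let $A$ be the corresponding finite \'etale $R$-algebra. It carries commuting actions of $\sigma$ and $\Gamma$. Put $\Delta=\mathrm{diag}(q^{\nu_1},\ldots,q^{\nu_n})$. We divide $n\times n$ matrices into blocks according to the values of the $\nu_i$. A subscript $0$ denotes the block diagonal part, and $|\cdot|$ denotes the $p$-adic norm.

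\begin{prop}\label{basis}
Given $0<\eps<1$, there is a cover $Y$ with the following property. For every $0<\eps'<\eps$, the module $\F\otimes A$ has a basis in which the matrices $B\Delta$ of $\varphi$, $G$ of $\nabla$ and $J_\gamma$ of $\gamma\in\Gamma$ satisfy:
\begin{enumerate}
\item $|B-1|<\eps$ and $|G|<\eps$;
\item $|B-B_0|$, $|G-G_0|$ and $|\Delta G\Delta^{-1}-G_0|$ are less than $\eps'$;
\item $J_\gamma$ is block diagonal, and at distance less than $\eps$ from a constant matrix in $GL_n(\OO)$.
\end{enumerate}
\end{prop}

{\bf Proof.} Choose $c$ with $|p^c|<\eps$, and let $Y$ trivialize all the $\rho_w$ modulo $p^c$. Then $\M_w\otimes\hat A$ has a basis fixed by $\varphi_w$ modulo $p^c$, and $\Gamma$ acts on it modulo $p^c$ by constant matrices. The basis is horizontal modulo $p^c$, because $\nabla\varphi_w^N\to0$.

Split the filtration of Lemma \ref{filt} as a filtration of $\hat R[1/p]$-modules. We get a basis of $\F\otimes\hat A$ which satisfies (3), in which $B$ and $G$ are block triangular and their diagonal blocks satisfy (1). Rescaling the blocks by powers of $p$ makes the off-diagonal blocks as small as we wish. This gives (1) and (2).

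It remains to make the basis overconvergent. The projectors of the splitting can be approximated arbitrarily well by a complete set of orthogonal idempotents of $\mathrm{End}_{R[1/p]}(\F)$. Indeed, approximate them by overconvergent endomorphisms, and apply Newton's iteration for idempotents on a sufficiently small strict neighbourhood. The new idempotents decompose $\F\otimes A$ into $\Gamma$-stable summands. Approximate each basis vector by an element of the corresponding summand. The matrices $J_\gamma$ stay block diagonal, and all the other conditions are open. \hfill$\Box$

\section{Cohomology of a highly ramified character}

Fix a cover $Y$ as above, with smooth compactification $\bar Y$. Since weakly complete lifts are unique up to isomorphism, we may regard $A[1/p]$ as a ring of overconvergent functions on the generic fibre $\mathcal Y$ of a smooth proper lift of $\bar Y$. At each closed point $y\in\bar Y-Y$, write the completed local ring of the lift as $W(k_y)[[t]]$. For a tuple $r=(r_y)$ of positive rational numbers, constant above each point of $S$, put
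$$Y_r=\mathcal Y-\bigcup_y\{\ord_pt>r_y\},\qquad \partial_r=\bigcup_y\{\ord_pt=r_y\}.$$
Let $|\cdot|_r$ be the supremum norm on $\partial_r$, with $|dt/t|_r=1$.

From now on all tuples are assumed small. \emph{The meaning of ``small'' will never depend on $\chi$ or $\tau$.} Thus $\Gamma$ preserves $Y_r$ and $|\cdot|_r$. The map $\sigma:Y_r\to Y_{qr}$ is finite of degree $q$, it sends $\partial_r$ to $\partial_{qr}$, and
\begin{equation}\label{lift}
|\sigma(t)/t^q-1|_r\leq p^{-2/3}.
\end{equation}
Moreover $|\Tr_\sigma f|_{qr}\leq|f|_r$ for functions and for forms. For forms this follows from the identity $\mathrm{Res}(h\Tr_\sigma\omega)=\mathrm{Res}(\sigma(h)\omega)$.

Let $\chi$ be $e_0$-ramified, where $e_0$ exceeds all upper ramification breaks of $Y/X$. Its Swan conductors $e_y$ on $\bar Y$ are then at least $e_0$. Set
$$r_y=\frac{3}{2(p-1)q^3e_y}.$$
This tuple is small when $e_0$ is large. Let $\LL$ be the unit root overconvergent $F$-isocrystal of $\chi^{-1}$, pulled back to $Y$. As $\chi\equiv1\bmod\varpi$, its natural lattice has a generator $\ee_0$ which is fixed by $\varphi$ modulo $\varpi$.

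\begin{lem}\label{local}
On thin annuli at the boundary of the discs $|t|<1$, the module $\LL$ has a generator $\ee\equiv\ee_0\bmod\varpi$ such that
$$\varphi\ee=\alpha\ee,\qquad\nabla\ee=g\,\ee\,dt/t .$$
The functions $\alpha$ and $g$ are analytic on $0<\ord_pt\leq r_y$, and satisfy $|\alpha-1|<1$ and $|g|\leq1$ there. The operator $\vartheta=t\,d/dt+g$ is bijective on the functions on $\partial_r$, and its inverse has norm at most $q^3$.
\end{lem}

{\bf Proof.} By Artin-Schreier-Witt theory, the restriction of $\chi^{-1}$ to the Galois group of $k_y((t))$ is the product of an unramified character and finitely many characters indexed by distinct pairs $(i,l)$ of positive integers with $p\nmid i$. The factor $(i,l)$ has order $p^l$ and is attached to the Teichm\"uller vector of a monomial $\bar ct^{-i}$. We have $e_y=\max ip^{l-1}$, and exactly one pair attains the maximum.

Put $z=[\bar c]t^{-i}$ and let $\mathrm{AH}$ be the Artin-Hasse series. We first use the Frobenius lift $t\mapsto t^q$, and write $\varphi_0$ for the resulting Frobenius. By Dwork's splitting lemma (see \cite{LW}), the factor $(i,l)$ has Frobenius multiplier and connection coefficient
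$$\prod_{p^j<q}\mathrm{AH}(\pi z^{p^j})\qquad\text{and}\qquad i\sum_{j\geq0}c_jz^{p^j},\qquad c_j=p^j\sum_{h=0}^j\frac{\pi^{p^h}}{p^h}.$$
Here $\pi$ is a suitable root of $\sum_{h\geq0}\pi^{p^h}/p^h=0$ with $\ord_p\pi=p^{1-l}/(p-1)$. Let $\theta$ be the product of the multipliers, including a constant congruent to $1$ for the unramified factor. Let $g$ be the sum of the connection coefficients.

Write $\ord_pt=\eta/((p-1)e_y)$ and $\eta'=\eta\,ip^{l-1}/e_y\leq\eta$. For $j<l$ the last term dominates in $c_j$. For $j\geq l$ we write $c_j$ as minus the tail of the series, in which the first term dominates. Hence
$$\ord_p(c_jz^{p^j})=\begin{cases}p^{j+1-l}(1-\eta')/(p-1)&\text{if }j<l,\\ p^{j+1-l}(p-\eta')/(p-1)-1&\text{if }j\geq l.\end{cases}$$
It follows that $|g|\leq1$ for $\eta\leq1$. On the circle $\eta=3/2$, which is $\partial_{q^3r}$, the series $g$ has a single dominant monomial, of absolute value $p^{1/(2p-2)}$. Also $|\theta-1|<1$ for $\eta<p/q$, since $\mathrm{AH}$ has integral coefficients.

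We invert $\vartheta$ by Frobenius descent, as in \cite{CD}. The map $\varphi_0^3$ is an isometry from sections on $\partial_{q^3r}$ into sections on $\partial_r$. Every section on $\partial_r$ is uniquely an orthogonal sum $\sum_{0\leq m<q^3}t^m\varphi_0^3(f_m)$, and
$$\vartheta\big(t^m\varphi_0^3(f)\big)=t^m\varphi_0^3\big((m+q^3\vartheta)f\big).$$
On $\partial_{q^3r}$ we have $|m|\neq|q^3g|$, because $|g|$ is not an integral power of $p$. Also $t\,d/dt$ has norm $1<|g|$. So $m+q^3\vartheta$ is dominated by multiplication by one of the units $m$ and $q^3g$. It is invertible, with inverse of norm at most $q^3$. The same then holds for $\vartheta$ on $\partial_r$.

The multiplier $\alpha$ for $\sigma$ is $\theta$ times the parallel transport between $u=t^q$ and $u'=\sigma(t)$. By compatibility with $\varphi_0$, this transport is a ratio of values of $\theta$ at $u$ and $u'$, times the transport between $u^q$ and $u'^q$. The latter is $\exp(\pm\int_{u^q}^{u'^q}g\,dt/t)$. On this path $|g|\leq1$, and $|u'^q/u^q-1|\leq p^{-4/3}$ by (\ref{lift}). The integral therefore has absolute value at most $p^{-4/3}<p^{-1/(p-1)}$. Thus $\alpha$ is analytic and $|\alpha-1|<1$ in the stated range.

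Finally, this model and $\LL$ have isomorphic $p$-adic completions, since they define the same character. A morphism between the completions of $(\varphi,\nabla)$-modules over the bounded Robba ring is overconvergent \cite[Theorem 5.1]{Ke1}. This gives $\ee$. The reduction of $\ee/\ee_0$ is fixed by $\sigma$, hence constant, and we scale it to be $1$. \hfill$\Box$

\medskip

Use $\ee$ as a generator on the whole of the discs $|t|<1$. This extends $\LL$ to a line bundle on $\mathcal Y$, normed by $|\ee_0|=|\ee|=1$, and $\varphi$ and $\nabla$ extend to $Y_r$. Let $\BB^0$ and $\BB^1$ be the Banach spaces of sections of $\LL$ and $\LL\otimes\Omega$ on $Y_r$, with the norm $|\cdot|_r$. For $r'\leq r$ the maximum principle gives
\begin{equation}\label{max}
|f|_{r'}\leq|f|_r\quad(f\in\BB^0),\qquad|\omega|_{r'}\leq2|\omega|_r\quad(\omega\in\BB^1).
\end{equation}
For the second inequality, contract $\omega$ with a fixed integral vector field which vanishes along $Z$ and is non-zero modulo $p$. Its absolute value on the circles tends to $1$ as $r\to0$.

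The group $\Gamma$ acts isometrically on $\BB^i$. Indeed, write $\gamma\ee=u\ee$. The reduction of $u$ is a non-zero constant, so $|u|=1$ on thin annuli. The equation $\sigma(u)=u\gamma(\alpha)/\alpha$ extends $u$, and the equality $|u|=1$, from $r'$ to $qr'$ as long as $r'\leq r$.

For $r'\leq r$, the operator $\Psi$ takes sections on $Y_{r'}$ to sections on $Y_{qr'}$ and does not increase norms. In particular it is compact on $\BB^i$.

\begin{lem}\label{RR}
There is $N$, depending only on $Y$, with the following property. If $r'\leq r$, every section $f$ of $\LL$ on $\partial_{r'}$ is a sum $f_1+f_2$, where $f_1$ extends to $Y_{r'}$, $t^Nf_2$ extends to the discs $\ord_pt\geq r'_y$, and $|f_2|_r\leq4|f|_{r'}$.
\end{lem}

{\bf Proof.} Enlarge $K$ so that the centres $t=0$ are rational, and work on one component of $\mathcal Y$. Take $N$ greater than twice its genus. The bundle $\LL$ has degree $0$, because in each residue disc the number of zeros minus poles of a meromorphic section is the order of its reduction.

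Let $\Lambda_m$ be the $\OO$-module of global sections with poles of order at most $m$ at the centres and with norm at most $1$ outside the discs. Their Laurent expansions with respect to $\ee$ have coefficients in $\OO$. Reduction embeds $\Lambda_m/\varpi$ in the space of rational functions on the special fibre with poles of order at most $m$ at infinity. For $m\geq N$ this is bijective, since the dimensions agree by Riemann-Roch.

By Riemann-Roch and Nakayama's lemma, for each centre and each $m>N$ there is therefore an element of $\Lambda_m$ which, modulo $t^{-N}\OO[[t]]$, is $t^{-m}$ at that centre and $0$ at the others. Form $f_1$ by substituting these elements for the monomials $t^{-m}$, $m>N$, in the expansions of $f$. The coefficients of these monomials are at most $|f|_{r'}$. So $f_2=f-f_1$ has the required form, and $|f_2|_{r'}\leq c|f|_{r'}$ with $c=p^{N\max r_y}$. The maximum principle for $t^Nf_2$ gives $|f_2|_r\leq c|f_2|_{r'}$. As $r$ is small, $c\leq2$. \hfill$\Box$

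\begin{prop}\label{bounded}
The space $H=\BB^1/\nabla\BB^0$ has dimension $|\Gamma|D_\chi$. The operator $V$ induced on it by $\Psi$ is bijective, and for the quotient norm
$$\|V^m\|\leq2,\qquad\|(qV^{-1})^m\|\leq4q^3\qquad(m\geq0).$$
\end{prop}

{\bf Proof.} By Lemma \ref{local}, $|f|_r\leq q^3|\nabla f|_r$. So $\nabla$ is injective with closed image. The first bound follows from $|\Psi^m\omega|_r\leq|\omega|_{r/q^m}$ and (\ref{max}).

Let $\omega\in\BB^1$ and $r'=r/q^m$. On $\partial_r$ write $\omega=\nabla f$ with $|f|_r\leq q^3|\omega|_r$. Then $\varphi^mf$ is a section on $\partial_{r'}$ of the same norm as $f$. Decompose it as $f_1+f_2$ by Lemma \ref{RR}. The form
$$\omega_m=\varphi^m\omega-\nabla f_1$$
is defined on $Y_{r'}$ and equals $\nabla f_2$ on $\partial_{r'}$. It therefore extends to $Y_r$, and
$$|\omega_m|_r\leq|f_2|_r\leq4q^3|\omega|_r .$$
Furthermore $\Psi^m\omega_m=q^m\omega-\nabla\Psi^mf_1$, and $\Psi^mf_1\in\BB^0$. Thus the compact operator $V$ is surjective. It follows that $H$ has finite dimension, that $V$ is bijective, and that the second bound holds.

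Every overconvergent section is carried into $\BB^i$ by a power of $\Psi$. So the determinants in (\ref{trace}) can be computed on $\BB^i$, and $\det(1-TV)$ is the $L$-function on $U$ of $\chi$ tensored with the regular representation of $\Gamma$. All breaks of this representation at $x\in S$ equal $\Sw_x\chi$. The Grothendieck-Ogg-Shafarevich formula now gives $\dim H=|\Gamma|D_\chi$. \hfill$\Box$

\medskip

We replace the norm on $H$ by $\sup_{m\geq0}\max(\|V^mv\|,\|(qV^{-1})^mv\|)$. This changes it by a factor of at most $4q^3$, and now
\begin{equation}\label{one}
\|V\|\leq1,\qquad\|qV^{-1}\|\leq1.
\end{equation}
Choose a linear section $\iota:H\to\BB^1$ of norm at most $2$. Then
\begin{equation}\label{split}
\BB^0\oplus H\to\BB^1,\qquad(f,v)\mapsto\nabla f+\iota v
\end{equation}
is an isomorphism. Both it and its inverse are bounded in terms of $q$ alone.

\section{$L$-functions of tensor constructions of $\F$}

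The bounds (\ref{one}) are used through the following lemma, in which the dimension plays no role.

\begin{lem}\label{det}
Let $H'=\bigoplus_{w\in\Z}H'_w$ be a finite-dimensional graded normed space, with the maximum norm. Let $V'$ be a graded automorphism with $\|V'\|\leq1$ and $\|qV'^{-1}\|\leq1$, and let $P$ act on $H'_w$ as $q^wV'$. If $E$ is any endomorphism with $\|E\|\leq\delta<1$, then
$$\left\|\frac{\det(1-TP(1+E))}{\det(1-TP)}-1\right\|_j\leq\delta\qquad\text{for all }j\in\Z.$$
\end{lem}

{\bf Proof.} Extend scalars to the completion of $K(T)$ for $\|\cdot\|_j$, and put $x=q^jT$. If $P'$ is an operator over $K$ of norm at most $1$, then $1-x^{\pm1}P'$ has an inverse of norm at most $1$. Indeed its determinant has Gauss norm $1$, and its adjugate is a polynomial in $P'$ with integral coefficients.

On $H'_w$, we have $TP=xP'$ for such a $P'$ if $w\geq j$, and $(TP)^{-1}=x^{-1}P'$ for such a $P'$ if $w<j$. In both cases
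$$(1-TP)^{-1}TP=-(1-(TP)^{-1})^{-1}$$
has norm at most $1$. The quotient in the lemma is $\det(1-(1-TP)^{-1}TPE)$, which is therefore within $\delta$ of $1$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main}.} We write $O(x)$ for an operator of norm at most $cx$ with $c$ depending only on $q$, and $O_\Gamma(x)$ if $c$ may also depend on $|\Gamma|$. The choices are made in the following order. First $\eps$ is taken small in terms of $q$, and Proposition \ref{basis} gives $Y$. Next $\eps'$ is taken small in terms of $q$, $|\Gamma|$ and $\delta$, and the proposition gives a basis. Last, $e_0$ is taken so large that $r$ is small. In particular the matrices $B^{\pm1}$, $B_0^{\pm1}$, $G$ and $J_\gamma$ are defined on $Y_r$, and the inequalities of Proposition \ref{basis} hold on $\partial_r$.

\medskip
\emph{The complex.} Let $\tau'$ be the dual of $\tau$ and $d$ its dimension. Choose a basis of weight vectors in which $\tau'$ is defined over $\Z$. Its matrix entries are integral polynomials in the entries and the inverse determinant of the argument. Hence the bounds of Proposition \ref{basis} persist after applying $\tau'$ or its differential $d\tau'$. This is the source of the uniformity in $\tau$.

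The de Rham complex of $\tau'(\F)\otimes\LL$ on $Y_r$ has terms $\CC^i=(\BB^i)^d$, on which $\Gamma$ acts isometrically. We grade them by letting $\Pi=\tau'(\Delta)^{-1}$ act as $q^w$ in degree $w$. The piece of degree $w$ is $\Gamma$-stable and consists of $m_\tau(w)$ copies of $\BB^i$. Letting $\nabla$, $\Psi$ and $\iota$ act coordinatewise, put
\begin{gather*}
\nabla_\tau=\nabla+d\tau'(G),\qquad\nabla'=\nabla+d\tau'(\Delta G\Delta^{-1}),\qquad\nabla_0=\nabla+d\tau'(G_0),\\
\Theta=\Psi\,\tau'(B)^{-1},\qquad\Theta_0=\Psi\,\tau'(B_0)^{-1}.
\end{gather*}
The differential of the complex is $\nabla_\tau$, and its operator in (\ref{trace}) is $\Pi\Theta$. Since $\nabla'=\Pi^{-1}\nabla_\tau\Pi$, we have $\Theta\nabla_\tau=\nabla'\Theta$. Therefore
\begin{equation}\label{almost}
\Theta_0\nabla_0-\nabla_0\Theta_0=O(\eps').
\end{equation}
The operators $\nabla_0$ and $\Theta_0$ are graded. They commute with $\Gamma$: as the $J_\gamma$ are block diagonal, we may take block diagonal parts in the equations expressing the equivariance of $\nabla$ and $\varphi$ on $\F\otimes A$.

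\medskip
\emph{The graded model.} Since $\nabla_0=\nabla+O(\eps)$, the map (\ref{split}) remains an isomorphism, with inverse $O(1)$, when $\nabla$ is replaced by $\nabla_0$. So $\iota$ identifies $H^d$ with $H_0=\mathrm{coker}\,\nabla_0$, and we give $H_0$ the norm of $H^d$. The projection $\pr_0:\CC^1\to H_0$ differs by $O(\eps)$ from the projection for $\nabla$. The group $\Gamma$ acts on $H_0$ by graded operators which are $O(1)$. Averaging gives a graded equivariant section
$$\iota_0=|\Gamma|^{-1}\sum_\gamma\gamma\iota\gamma^{-1}=\iota+\nabla_0h,\qquad h=O_\Gamma(1).$$
The operator $V_0=\pr_0\Theta_0\iota_0$ is graded and equivariant. By (\ref{almost}),
$$V_0=\pr_0\Theta_0\iota+O_\Gamma(\eps')=V+O(\eps)+O_\Gamma(\eps').$$
We may therefore assume that $\|V_0-V\|<q^{-1}$. Then (\ref{one}) gives
\begin{equation}\label{two}
\|V_0\|\leq1,\qquad\|qV_0^{-1}\|\leq1.
\end{equation}
Define $Q_{\tau,w}(T)=\det(1-TV_0\,|\,H_{0,w}^\Gamma)$. Its slopes lie in $[0,1]$ by (\ref{two}).

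\medskip
\emph{The degrees.} The trace form trivializes the square of the determinant of $\OO_Y$ over $\OO_X$. So $\OO_Y^{\oplus2}$ is free over the affine curve $X$, and $A^2$ has an $R$-basis $h_1,\ldots,h_{2|\Gamma|}$. As $A$ is \'etale over $R$, the image of a basis under $\sigma$ is a basis. Applying a power of $\sigma$, we may assume that $|dh_k|<\eps$. Let $h_k^*$ be the dual basis for the trace form. These elements are chosen before $e_0$. By Galois descent,
$$((\CC^i)^\Gamma)^{2|\Gamma|}\to(\CC^i)^2,\qquad(f_k)\mapsto\sum_kh_kf_k$$
is a graded isomorphism, with inverse $f\mapsto(\sum_\gamma\gamma\langle h_k^*,f\rangle)_k$. For small $r$ both maps have norm at most $2$, and $|dh_k|_r<\eps$.

The operator $\nabla_0$ on the left thus corresponds to a graded operator $\nabla+O(\eps)$ on the right. By (\ref{split}) again, its cokernel in degree $w$ has dimension $2m_\tau(w)\dim H$. Hence
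$$2|\Gamma|\dim H_{0,w}^\Gamma=2m_\tau(w)|\Gamma|D_\chi,$$
and $\deg Q_{\tau,w}=D_\chi m_\tau(w)$.

\medskip
\emph{The comparison.} Both $\nabla_\tau$ and $\nabla'$ are $\nabla_0+O(\eps')$. So they are injective, and $\iota_0$ identifies $H_0$ equivariantly with their cokernels. The corresponding projections $\pr_\tau$ and $\pr'$ are $\pr_0+O_\Gamma(\eps')$. Since $\iota_0$ is graded, $\pr_\tau\Pi=\Pi\pr'$. Thus $\Pi\Theta$ acts on $\mathrm{coker}\,\nabla_\tau$ as
$$\Pi\pr'\Theta\iota_0=\Pi V_0(1+E),\qquad E=O_\Gamma(\eps'),$$
and $E$ commutes with $\Gamma$. We may assume that $\|E\|\leq\delta$. As in Proposition \ref{bounded}, the determinants in (\ref{trace}) can be computed on $(\CC^i)^\Gamma$. This gives
$$L(U,\tau(\F)\otimes\chi,T)=\det(1-T\,\Pi V_0(1+E)\,|\,H_0^\Gamma).$$
Now (\ref{approx}) follows from (\ref{two}) and Lemma \ref{det}.

\medskip
\emph{Distinct slopes.} In this case $B_0$, $G_0$ and $J_\gamma$ are diagonal. The graded model is a direct sum of copies of $H$, one for each weight $\mu$ of $\tau$. The restriction $V_\mu$ of $V_0$ to such a copy, and the projector $\epsilon_\mu$ onto its $\Gamma$-invariants, depend only on $\mu$ and $\chi$. Put $Q_\mu=\det(1-TV_\mu\,|\,\epsilon_\mu H)$.

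On $\partial_r$ each diagonal entry $\beta$ of $B_0$ or $J_\gamma$ is within $\eps$ of a fixed unit of $\OO$. So there is $M$, independent of $\chi$, such that $|\beta^M-1|_r\leq\eps'$ for all of them and $|MG_0|_r\leq\eps'$. If $\mu\equiv\mu'\bmod M$, it follows that $V_\mu-V_{\mu'}$ and $\epsilon_\mu-\epsilon_{\mu'}$ are $O_\Gamma(\eps')$. Then $\epsilon_{\mu'}$ maps $\epsilon_\mu H$ isometrically onto $\epsilon_{\mu'}H$, and under this map $V_{\mu'}$ corresponds to $V_\mu(1+O_\Gamma(\eps'))$. By Lemma \ref{det}, $\|Q_{\mu'}/Q_\mu-1\|_j\leq\delta$ for all $j$.

The functions within $\delta$ of $1$ form a multiplicative group. We may therefore use one polynomial $Q_\mu$ for each class modulo $M$ without affecting (\ref{approx}). \hfill$\Box$

\section{Slopes for the Calabi-Yau family}

We shall use a standard property of the Gauss norm. If a meromorphic function $f$ satisfies $\|f-1\|_j<1$, then it has as many zeros as poles in the disc $|T|<q^j$, and in each residue class of the circle $|T|=q^j$. Indeed, these differences are the orders of the reduction of $f$, which is $1$.

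\medskip
{\bf Proof of Theorem \ref{slopes}.} Apply Theorem \ref{main} with $\delta=1/2$, $\nu=(0,\ldots,n-1)$ and $\tau=\Sym^a\otimes\wedge^b$. For each integer $j$, the two polynomials in (\ref{approx}) have the same number of slopes less than $j$, and the same number equal to $j$. In particular their degrees agree. Since the slopes of $Q_{\tau,w}(q^wT)$ lie in $[w,w+1]$,
$$\#\{l:s_l<j\}\leq D_\chi\sum_{w<j}m_\tau(w)\leq\#\{l:s_l\leq j\}.$$
Taking $j=w_l$ and $j=w_l+1$ gives $w_l\leq s_l\leq w_l+1$.

The number of slopes equal to $j$, or lying in $(j,j+1)$, is determined by the $Q_\mu$ with $\langle\mu,\nu\rangle\leq j$. For $a,a'\geq j$, these weights correspond, with their multiplicities, under $\mu\mapsto\mu+(a'-a,0,\ldots,0)$. This preserves $\langle\mu,\nu\rangle$, and it preserves $Q_\mu$ if $a\equiv a'\bmod M$. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{law}.} The weights of $\Sym^a$, divided by $a$, become equidistributed in the simplex $u_i\geq0$, $u_0+\cdots+u_{n-1}=1$. So the limit law is that of
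$$\sum_iiu_i=\sum_{k=1}^{n-1}(u_k+\cdots+u_{n-1}).$$
The terms on the right are distributed as the order statistics of $n-1$ independent uniform variables. For the second assertion, note that $m_\tau(w)\leq\binom nb(a+1)^{n-2}$, and that a slope lies in at most two intervals $[w,w+1]$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{weyl}.} At $x\in U$ the unit root $\alpha_x$ lies in $\Z_p^\times$, and the other eigenvalues are divisible by $q$. So the Euler factors converge, and the limit exists coefficientwise. By Theorem \ref{slopes} each polynomial in the sequence has at most $D_\chi\binom nb(h+1)^{n-1}$ slopes in $[0,h]$, and none negative. The convergence is therefore uniform on every disc. The limit is entire, and its number of zeros in a closed disc is eventually that of the polynomials.

For fixed $w$ and large $a$, the number $m_\tau(w)$ is the coefficient of $x^wz^b$ in
$$\frac{\prod_{i=0}^{n-1}(1+x^iz)}{\prod_{i=1}^{n-1}(1-x^i)} .$$
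The sum of these coefficients over $w\leq h$ is $\binom nbh^{n-1}/((n-1)!)^2+O_n(h^{n-2})$. The number of slopes that are at most $h$ lies between $D_\chi$ times the sums for $h-1$ and for $h$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{cancel}.} Let $e_1\geq e_0$ be given by Theorem \ref{main} for $\delta$. By Newton's identities, the virtual representation
$$\sum_b(-1)^{b-1}(b-1)\,\Sym^{d-b}\otimes\wedge^b$$
has just $n$ weights, namely $d$ times the weights $\mu_0,\ldots,\mu_{n-1}$ of the standard representation. Multiplying the estimates (\ref{approx}), we find that
$$\frac{\prod_bL(U,\mathcal G_{d-b,b}\otimes\chi,T)^{(-1)^{b-1}(b-1)}}{\prod_{i=0}^{n-1}Q_{d\mu_i}(q^{id}T)}$$
is within $\delta$ of $1$ for every $\|\cdot\|_j$. Let $d\to\kappa$ along a subsequence on which $d\bmod M$ is constant, and put $Q=Q_{d\mu_0}$. For fixed $j$, the factors with $i\geq1$ tend to $1$, and the numerator tends to $\zeta_\kappa(\chi,T)$ by the preceding proof. This proves the estimate. The zeros of $Q$ lie in $|T|\leq q$, which gives the last two assertions. \hfill$\Box$

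\medskip

We end with the characters of the Igusa tower. Let $\mathcal T$ be the maximal pro-$p$ quotient of the image of $\bigoplus_w\rho_w$. Since the $\rho_w$ are characters, $\mathcal T$ is a finitely generated $\Z_p$-module.

\begin{prop}\label{igusa}
Suppose that $n$ is even. For every $e$, the proportion of characters of $\mathcal T/p^m\mathcal T$ which are $e$-ramified tends to $1$ as $m\to\infty$.
\end{prop}

{\bf Proof.} By \cite[Theorem 2.1]{RW} all local monodromy of $\F$ is unipotent, so the slopes at a point $x\in S$ differ from the generic ones. Suppose that the inertia group at $x$ had finite image in $\mathcal T$. After a finite extension of the local field, all the $\rho_w$ would be unramified. By \cite[Theorem 5.1]{Ke1}, applied to one step at a time, the slope filtration would descend to the bounded Robba ring, with unramified graded pieces. The slopes at $x$ would then be the generic slopes, a contradiction.

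So the inertia group has infinite image in $\mathcal T$. By local class field theory, the image of the $e$-th upper ramification group has finite index in it, and is also infinite. The order of its image in $\mathcal T/p^m\mathcal T$ tends to infinity. Hence the proportion of characters trivial on it tends to $0$, and all other characters have Swan conductor at least $e$ at $x$. Since $S$ is finite, the result follows. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Abe} Abe, T. \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves.} J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{BK} Buzzard, K. and Kilford, L. \emph{The $2$-adic eigencurve at the boundary of weight space.} Compositio Math. \textbf{141} (2005).

\bibitem{CD} Christol, G. and Dwork, B. \emph{Modules diff\'erentiels sur des couronnes.} Ann. Inst. Fourier \textbf{44} (1994).

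\bibitem{DWX} Davis, C., Wan, D. and Xiao, L. \emph{Newton slopes for Artin-Schreier-Witt towers.} Math. Ann. \textbf{364} (2016).

\bibitem{De} Deligne, P. \emph{Les constantes des \'equations fonctionnelles des fonctions $L$.} Lecture Notes in Math. 349 (1973).

\bibitem{H1} Haessig, C. D. \emph{$L$-functions of symmetric powers of Kloosterman sums (unit root $L$-functions and $p$-adic estimates).} arXiv:1504.05802.

\bibitem{H2} Haessig, C. D. \emph{Kloosterman sums and Hecke polynomials in characteristics $2$ and $3$.} arXiv:2012.00570.

\bibitem{HS} Haessig, C. D. and Sperber, S. \emph{Symmetric power $L$-functions of the hyper-Kloosterman family.} arXiv:2402.13051.

\bibitem{JN} Johansson, C. and Newton, J. \emph{Parallel weight $2$ points on Hilbert modular eigenvarieties and the parity conjecture.} arXiv:1801.04719.

\bibitem{Ka1} Katz, N. \emph{$p$-adic properties of modular schemes and modular forms.} Lecture Notes in Math. 350 (1973).

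\bibitem{Ka2} Katz, N. \emph{Slope filtration of $F$-crystals.} Ast\'erisque \textbf{63} (1979).

\bibitem{Ke1} Kedlaya, K. \emph{Full faithfulness for overconvergent $F$-isocrystals.} In Geometric Aspects of Dwork Theory, de Gruyter (2004); arXiv:math/0110125.

\bibitem{Ke2} Kedlaya, K. \emph{Semistable reduction for overconvergent $F$-isocrystals I.} Compositio Math. \textbf{143} (2007).

\bibitem{Ke3} Kedlaya, K. \emph{\'Etale and crystalline companions, I.} \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem{KMU} Kramer-Miller, J. and Upton, J. \emph{Newton polygons of sums on curves I: local-to-global theorems.} arXiv:2110.08656.

\bibitem{LW} Liu, C. and Wei, D. \emph{The $L$-functions of Witt coverings.} Math. Z. \textbf{255} (2007).

\bibitem{LTXZ} Liu, R., Truong, N. X., Xiao, L. and Zhao, B. \emph{Slopes of modular forms and geometry of eigencurves.} arXiv:2302.07697.

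\bibitem{LWX} Liu, R., Wan, D. and Xiao, L. \emph{The eigencurve over the boundary of weight space.} Duke Math. J. \textbf{166} (2017).

\bibitem{Mo} Monsky, P. \emph{Formal cohomology III. Fixed point theorems.} Ann. Math. \textbf{93} (1971).

\bibitem{RW} Rojas-Le\'on, A. and Wan, D. \emph{Moment zeta functions for toric Calabi-Yau hypersurfaces.} Commun. Number Theory Phys. \textbf{1} (2007).

\bibitem{W} Wan, D. \emph{Higher rank case of Dwork's conjecture} and \emph{Rank one case of Dwork's conjecture.} J. Amer. Math. Soc. \textbf{13} (2000), 807--852 and 853--908.

\bibitem{WY} Wei, B. and Yang, L. \emph{Infinite symmetric power $L$-functions of the hyper-Kloosterman family.} arXiv:2512.02388.

\bibitem{Ye} Ye, L. \emph{Slopes in eigenvarieties for definite unitary groups.} arXiv:2004.12490.

\bibitem{Yu} Yu, J.-D. \emph{Variation of the unit roots along the Dwork family of Calabi-Yau varieties.} arXiv:0708.2500.

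\end{thebibliography}
\end{document}
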